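\documentclass[aps,prl,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\rev}[1]{\overline{#1}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Classical Records Fix the Kramers Sign Without Full Reach}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The clicks of a monitored emitter reveal the sign $\Theta^2=\pm1$ of time reversal if its conditional states span all operators on a level. We remove this assumption. Among emitters whose trajectories purify, we find the exact condition for the record to fix $\Theta^2$. When it holds, the opposite sign requires a dark subspace of even dimension. If no outcome erases memory, the signature of the past--future kernel has the sign of $\Theta^2$ or vanishes, and it vanishes exactly when both signs write the record. For any finite symmetry group, the record of a purifying, strongly irreducible emitter with invertible jumps fixes the class in $H^2(G,U(1))$ modulo squares, which is optimal. A record that fixes $\Theta^2=-1$ has no classical model with finitely many states.
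\end{abstract}

\maketitle

A symmetry can act on quantum states with phases that no redefinition removes. The oldest example is the sign $\Theta^2=-1$ of time reversal behind Kramers degeneracy \cite{kramers1930,wigner1932}. For a general group $G$ the phases form a class in $H^2(G,U(1))$, and such classes label the symmetry-protected phases of spin chains \cite{pollmann2010,chen2013}. They are usually extracted from a wave function or from measurements in many bases \cite{pollmann2012,elben2020}. Kam and Wong recently extracted $\Theta^2$ from the clicks of one fixed detector \cite{kam2026}. They arranged the joint probabilities of pasts and time-reversed futures in a kernel and found its signature to be $\Theta^2d$ on a level of dimension $d$.

Their formula needs the level to be fully reached, which means that the conditional states span all $d^2$ Hermitian operators on it. It therefore compares an emitter only with other fully reached emitters. At partial reach they obtain bounds that presuppose $d$, and they ask what records reveal about other groups and how much classical memory they require. Other identification theorems use the whole quantum output or an informationally complete detector \cite{guta2015,benoist2025}. There are also criteria for two models to write the same record \cite{morris2018,riechers2025}, but these do not address symmetry classes.

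Here we show that the sign does not depend on reach or on a known dimension. It is the parity of the order to which an amplitude vanishes when two pasts approach each other, and this order can be read from probabilities. We determine exactly when the reading fails, and in those cases we construct an emitter with the same record and the opposite sign. We then show that the signature of the kernel still gives the sign at partial reach, under a rank condition on the data that cannot be dropped. For other groups we identify the part of the cohomology class that records keep. Finally, the lower bound of six classical states that Ref.~\cite{kam2026} gives for microreversible models of a fully reached Kramers doublet becomes infinite, for all classical models, whenever the jumps are invertible.

\textit{Setting.}---We use the framework of Ref.~\cite{kam2026}. An emitter has a finite-dimensional Hilbert space $\cH$ and one Kraus operator $B_m\ne0$ for each of finitely many outcomes, with $\sum_mB_m^\dagger B_m=\openone$. The $B_m$ are irreducible, so the stationary state $\rho$ is unique and positive definite. A stretch $x=m_1\cdots m_n$ acts by $M_x=B_{m_n}\cdots B_{m_1}$, leaves $\rho_x=M_x\rho M_x^\dagger$ and has probability $P(x)=\Tr\rho_x$. By the record we mean the function $P$. An involution $\tau$ of the outcomes defines the time reverse $\rev x=\tau(m_n)\cdots\tau(m_1)$. Detailed balance \cite{crooks2008,fagnola2010} takes the form
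\begin{equation}
\tilde B_m\equiv\rho^{1/2}B_m^\dagger\rho^{-1/2}=e^{i\varphi_m}\Theta B_{\tau(m)}\Theta^{-1},
\label{eq:balance}
\end{equation}
with $\Theta$ antiunitary and $\epsilon\equiv\Theta^2=\pm1$.

The sign is the exchange symmetry of a nondegenerate bilinear form,
\begin{equation}
\beta(\psi,\phi)=\langle\Theta\psi|\rho^{-1/2}|\phi\rangle=\epsilon\,\beta(\phi,\psi).
\label{eq:beta}
\end{equation}
A subspace on which $\beta$ vanishes identically is called isotropic. Let $b$ be the real symmetric form on Hermitian operators with $b(\psi\psi^\dagger,\phi\phi^\dagger)=|\beta(\psi,\phi)|^2$. The kernel of Kam and Wong is
\begin{equation}
\cK(x,y)\equiv P(x\,\rev y)=b(\rho_x,\rho_y).
\label{eq:kernel}
\end{equation}
It has $n_+$ positive and $n_-$ negative eigenvalues, and its signature is $n_+-n_-$. Ranks and signatures always refer to stretches so long that these numbers have stopped changing.

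Some assumption on the emitter is unavoidable, because an undetected spin $\tfrac12$ flips $\epsilon$ without changing $P$ \cite{kam2026}. A subspace is dark if every $M_x$ acts on it as a multiple of an isometry \cite{maassen2006,benoist2024}. Let $r$ be the largest dimension of a dark subspace. It is also the least rank of a limit state, by which we mean a limit of states $\rho_x/P(x)$ (End Matter~\ref{em:forms}). An emitter with $r=1$ is said to purify. Every fully reached emitter purifies, and so do many that are not fully reached.

\textit{The order of a zero.}---Fix a sequence of pasts $x_n$ with $P(x_n)>0$. For two continuations $u$ and $v$ consider the limit
\begin{equation}
k(u,v)=\lim_{n\to\infty}\frac{\cK(x_nu,x_nv)}{P(x_n)^2}.
\label{eq:k}
\end{equation}
We call the record colorable if, for some sequence $x_n$, all stretches can be sorted into finitely many colors so that $k(u,v)=0$ whenever $u$ and $v$ share a color, including $u=v$. This is a property of $P$ alone. For a purifying emitter it says that the pure limit states lie in finitely many isotropic subspaces. For a Kramers doublet it says that there are only finitely many of them.

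Our first result is a dichotomy (End Matter~\ref{em:dichotomy}). If a record is not colorable, any two emitters that write it obey
\begin{equation}
\epsilon\ne\epsilon'\;\Longrightarrow\;r\text{ or }r'\text{ is even}.
\label{eq:parity}
\end{equation}
If a purifying emitter writes a colorable record, then
\begin{equation}
\text{another writes it with }r'=1,\;\epsilon'=-\epsilon.
\label{eq:flip}
\end{equation}
Thus a record fixes $\Theta^2$ among purifying emitters if and only if it is not colorable. Neither statement restricts the dimensions, the reach or the ranks of the jumps. Equation~\eqref{eq:parity} also shows that any other way to flip the sign of such an emitter needs a dark subspace of even dimension, as the undetected spin does.

The mechanism is simplest for $r=1$. The pure limit states lie on an algebraic set on which the record determines $|\beta|^2$. On an analytic arc $\psi(t)$ in this set, unless the amplitude vanishes identically, one finds at a generic point
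\begin{equation}
\big|\beta\big(\psi(t+h),\psi(t-h)\big)\big|^2\propto h^{2l},\quad \epsilon=(-1)^l,
\label{eq:order}
\end{equation}
as $h\to0$. The second relation holds because $h\to-h$ exchanges the two arguments. The phase of $\beta$ is lost in the record, but the integer $l$ is kept. The pair density of identical particles distinguishes bosons from fermions in the same way. In a colorable record the amplitude vanishes on every such arc, and the signs between different colors can be chosen freely.

\textit{The signature at partial reach.}---Equation~\eqref{eq:order} involves arbitrarily long stretches. A finite matrix suffices when no outcome destroys information about the past. Let each outcome carry an initial level $s(m)$ and a final level $t(m)=s(\tau(m))$, with $P(mm')=0$ unless $t(m)=s(m')$. An energy-resolving detector typically supplies such labels, and a single common label is always allowed. The kernel has one block for each final level.

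We call the record nonerasing if, for every $m$, the matrix $P(x\,m\,\rev y)$ has the same rank as the block of $s(m)$. This condition is stated on the data. It holds whenever each jump maps its initial level invertibly onto its final level, but we do not assume this of the emitter.

For every purifying emitter with a nonerasing record (End Matter~\ref{em:signature}),
\begin{equation}
\sgn(n_+-n_-)=
\begin{cases}
\Theta^2&\text{if $P$ is not colorable},\\
0&\text{if $P$ is colorable}.
\end{cases}
\label{eq:sign}
\end{equation}
Moreover, no single block has a signature of sign $-\Theta^2$. A nonzero signature therefore gives $\Theta^2$ with no knowledge of the dimension or the reach. By Eq.~\eqref{eq:flip}, a zero signature means that both signs write the record, so no other statistic can do better. Kam and Wong met the three values $1,-1,0$ in three doublet examples and compared them with the Frobenius--Schur indicator \cite{kam2026}. Equation~\eqref{eq:sign} makes this a general trichotomy. The same reading is obtained when every jump is detected with a common efficiency $\eta>0$.

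The proof writes the signature as a group average of $\epsilon|\beta(\psi,\phi)|^2$, so that no cancellation is possible. It rests on the positivity of the swap operator on product states \cite{werner1989}. Kalinov, Vogan and Xu computed the modulus of the signature of an invariant Hermitian form on an irreducible representation \cite{kalinov2018}. Here the positivity of probabilities fixes the overall sign of the form, and the sign of the signature is what carries the physics.

\textit{Two examples.}---Measure $S_x$ and $S_z$ of a spin $S$ weakly, with the four Kraus operators $e^{\pm\kappa S_x}$ and $e^{\pm\kappa S_z}$, $\kappa>0$, normalized as in End Matter~\ref{em:forms}. Time reversal flips the sign of each outcome. The emitter purifies and has invertible jumps. Its pure limit states are infinitely many coherent states in the $xz$ plane. For two of them separated by an angle $\vartheta$, $|\beta|^2$ is proportional to
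\begin{equation}
\Big(2\sin\frac\vartheta2\Big)^{4S}=\sum_{j=-2S}^{2S}(-1)^j\binom{4S}{2S+j}e^{ij\vartheta}.
\end{equation}
The kernel thus has rank $4S+1$, far below the $(2S+1)^2$ of full reach, and signature $(-1)^{2S}$. A spin $3/2$ gives $(n_+,n_-)=(3,4)$. The bounds of Ref.~\cite{kam2026} allow both signs for this reading even if $d=4$ is known, whereas Eq.~\eqref{eq:sign} excludes every purifying emitter with $\Theta^2=1$.

The rank condition is needed. Take the Markov chain on four symbols that repeats a symbol with probability $p<\tfrac14$ and otherwise picks one of the other three uniformly, with $\tau(m)=m$. Its one-step kernel has the eigenvalue $\tfrac14$ once and $(4p-1)/12$ three times. This is the reading $(1,3)$ of a fully reached Kramers doublet. Let $Q$ be the invertible symmetric matrix whose entries are the square roots of the transition probabilities. Then
\begin{equation}
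B_m=Q|m\rangle\langle m|,\quad\rho=Q^2/4,\quad\Theta=\sgn(Q)K,
\end{equation}
with $K$ complex conjugation, is a purifying emitter that writes the chain and obeys Eq.~\eqref{eq:balance} with $\Theta^2=+1$.

At $p=0$ the Kramers doublet with $B_m=|\psi_m\rangle\langle\Theta\psi_m|/\sqrt2$ and four tetrahedral states $\psi_m$ writes the same chain. For $p>0$ every nonempty stretch has $\cK(x,x)=4pP(x)^2$, so the record is not colorable and fixes $\Theta^2=+1$ despite its negative signature. The reading $(1,3)$ alone therefore does not establish the Kramers sign among purifying emitters. Together with the rank condition it does.

\textit{Other symmetry groups.}---Let a finite group $G$ permute the outcomes, and let a homomorphism $G\to\mathbb Z_2$ mark the elements that reverse time. An emitter is symmetric if there are operators $U_g$ commuting with $\rho$ such that, up to phases,
\begin{equation}
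U_gB_mU_g^{-1}=B_{g(m)}\quad\text{or}\quad\tilde B_{g(m)}.
\label{eq:covariance}
\end{equation}
The first case applies to ordinary elements, with $U_g$ unitary, and the second to reversing elements, with $U_g$ antiunitary. Equation~\eqref{eq:balance} is not assumed separately here. Consider a level that all $U_g$ preserve and on which $U_gU_h=\omega(g,h)U_{gh}$. It carries a class $[\omega]\in H^2(G,U(1))$, where reversing elements act on $U(1)$ by conjugation.

A loop is a stretch that starts and ends in this level. We call the emitter regular if it purifies and if its loops act invertibly on the level and generate a strongly irreducible group, one whose subgroups of finite index are all irreducible. This includes every fully reached emitter with invertible jumps, as well as the weakly measured spin above. Two regular emitters with the same record and the same action of $G$ on the outcomes satisfy (End Matter~\ref{em:groups})
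\begin{equation}
[\omega]=[\omega']\,[\nu]^2\quad\text{for some }[\nu]\in H^2(G,U(1)).
\label{eq:squares}
\end{equation}
Conversely, any two classes related in this way belong to two fully reached regular emitters with the same record.

The invariant that such records always carry is therefore exactly the class modulo squares. This is the whole class for time reversal alone and for the unitary groups $\mathbb Z_2^n$. For the unitary group $\mathbb Z_n\times\mathbb Z_n$, whose classes form $\mathbb Z_n$, it is one bit for even $n$ and nothing for odd $n$. The squares are lost because one of two independent emitters can be complex conjugated without changing any probability. Regularity cannot simply be omitted. Read in the computational basis, the cluster state \cite{briegel2001} defines an emitter with rank-one jumps and a nontrivial $\mathbb Z_2\times\mathbb Z_2$ class, yet its record consists of fair coin tosses.

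\textit{Classical memory.}---A classical model is a stationary hidden Markov chain whose transitions emit the outcomes. We impose no reversibility on it. For an emitter with $\Theta^2=-1$ and odd $r$ (End Matter~\ref{em:classical}),
\begin{equation}
P\text{ not colorable}\;\Longrightarrow\;\text{no finite classical model}.
\label{eq:memory}
\end{equation}
By Eq.~\eqref{eq:sign} this covers every purifying emitter with a nonerasing record and a negative signature. A purifying emitter whose levels are Kramers doublets has a finite classical model exactly when it has finitely many pure limit states. Quantum processes without finite classical models have been constructed before \cite{monras2016,fanizza2024}. Equation~\eqref{eq:memory} says that every record that fixes the Kramers sign is such a process. The same statement for $\Theta^2=1$ is false.

\textit{Discussion.}---Probabilities discard the phase of an amplitude but keep the order of its zeros. The parity of this order gives $\Theta^2$ whenever a record can give it, and the finite kernel already shows it when no outcome erases memory. For larger groups the record cannot tell a factor of the amplitude from its complex conjugate, and for regular emitters this is the only loss.

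All results concern exact probabilities. We have not bounded the number of shots needed to resolve the weakest kernel eigenvalue or to test the rank condition. Equation~\eqref{eq:memory} refers to a lossless detector, and it leaves open the size of approximate classical models. Whether records of extended systems carry classes in higher cohomology also remains open.

\textit{Data availability.}---This work is analytical and uses no data or code.

\clearpage
\onecolumngrid
\begin{center}\textbf{End Matter}\end{center}
\twocolumngrid
\setcounter{secnumdepth}{1}
\appendix

\section{Forms and limit states}
\label{em:forms}

We write $\Ad_gX=gXg^\dagger$ and $\cE=\sum_m\Ad_{B_m}$. The symbols $\lesssim$ and $\asymp$ denote bounds with constants independent of the stretch, so $P(x)\asymp\|M_x\|^2$. By Burnside's theorem the $M_x$ span all operators on $\cH$. The Ces\`aro means of $\cE^n(X)$ converge to $\rho\Tr X$, which makes $P$ ergodic.

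\textit{Eq.~\eqref{eq:kernel}.} Equation~\eqref{eq:balance} and the uniqueness of $\rho$ imply that $\Theta$ commutes with $\rho$ \cite{kam2026}. Antiunitarity then gives Eq.~\eqref{eq:beta}. Define the adjoint $g^\sharp$ by $\beta(g^\sharp\psi,\phi)=\beta(\psi,g\phi)$. Equation~\eqref{eq:balance} says that $B_m^\sharp=B_{\tau(m)}$ up to a phase. Also $b(\Ad_gX,Y)=b(X,\Ad_{g^\sharp}Y)$ and $b(\rho,Y)=\Tr Y$. Hence
\begin{equation}
b(\rho_x,Y)=\Tr\big[M_{\rev x}YM_{\rev x}^\dagger\big],
\label{eq:effect}
\end{equation}
which contains Eq.~\eqref{eq:kernel} and $P(\rev x)=P(x)$.

\textit{Normalization.} The growth rate of a family $C_m$ is $\lim_n(\sum_{|x|=n}\|C_x\|^2)^{1/n}$, the spectral radius of $\sum_m\Ad_{C_m}$. Let $C_m$ be irreducible and scaled to growth rate one. Suppose that $C_m^\sharp=C_{\tau(m)}$ up to phases for a nondegenerate form $\beta$ of exchange symmetry $\epsilon$. We show that a change of inner product makes $C_m$ an emitter with $\Theta^2=\epsilon$ and the same $\beta$.

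An irreducible positive map has a positive definite eigenvector for its spectral radius \cite{evans1978}. Call it $\rho$, regard it as a tensor in $\cH\otimes\overline\cH$, and scale it to $b(\rho,\rho)=1$. Take $\|\psi\|^2=b(\rho,\psi\psi^\dagger)$ as the new norm. The adjoint relation gives $\sum_m\|C_m\psi\|^2=\|\psi\|^2$. Write $\beta(\psi,\phi)=\langle T\psi|\phi\rangle$ with $T$ antilinear, so that $T^\dagger=\epsilon T$. The definition of the norm reads $T\rho T^\dagger=\openone$, or $\rho^{-1}=\epsilon T^2$. Thus $T$ commutes with $\rho$, and $\Theta=T\rho^{1/2}$ is antiunitary with square $\epsilon$. It obeys Eq.~\eqref{eq:beta} and therefore Eq.~\eqref{eq:balance}.

\textit{Dark limits.} Every limit state is proportional to $p\rho p^\dagger$, where $p$ is a limit of operators $M_x/\|M_x\|$. Given a dark subspace, choose $z$ such that $pM_z$ does not annihilate it. There $pM_z$ is a nonzero multiple of an isometry. Every limit state thus has rank at least $r$.

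Now let two emitters, possibly equal, have the same record. We use the growth of purity under measurement, as in Ref.~\cite{maassen2006}. On the closure of the set of pairs $(\rho_x,\rho'_x)/P(x)$, let $(\varrho,\varrho')$ maximize $\Tr\varrho^2+\Tr\varrho'^2$. Both states give a further stretch $y$ the same probability $p_y$. If $p_y>0$, the updated pair is again in the closure. The updated first state has the spectrum of $\varrho_y=\varrho^{1/2}M_y^\dagger M_y\varrho^{1/2}/p_y$. At any fixed length $\sum_yp_y\varrho_y=\varrho$, so
\begin{equation}
\sum_yp_y\Tr\varrho_y^2-\Tr\varrho^2=\sum_yp_y\Tr(\varrho_y-\varrho)^2 .
\end{equation}
Adding the primed equation and using maximality gives $\varrho_y=\varrho$ and $\varrho'_y=\varrho'$. Both supports are therefore dark, and their dimensions are $r$ and $r'$. Writing $\varrho=FF^\dagger$ with $F:\mathbb C^r\to\cH$ injective, we have
\begin{equation}
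F^\dagger M_y^\dagger M_yF=p_yF^\dagger F
\label{eq:dark}
\end{equation}
for all $y$, and likewise for $F'$. At full reach the $M_y^\dagger M_y$ span all Hermitian operators on every level, by Eq.~\eqref{eq:effect}. Some rank-one operator in this span has a nonzero compression by $F$, so Eq.~\eqref{eq:dark} forces $r=1$.

\section{The dichotomy}
\label{em:dichotomy}

\textit{Eq.~\eqref{eq:parity}.} Let the pasts $x_n$ converge to the pair $(\varrho,\varrho')$ above. For $X,Y:\mathbb C^r\to\cH$ let $A(X,Y)$ be the $r\times r$ matrix with entries $\beta(Xe_i,Ye_j)$. Then $A(X,Y)^T=\epsilon A(Y,X)$. For $X=M_uF$, $Y=M_vF$ and $c\in\mathbb C^r$, Eqs.~\eqref{eq:effect} and \eqref{eq:dark} give
\begin{equation}
\|Ac\|^2=\lim_n\frac{\|M_{\rev{x_nu}}M_vFc\|^2}{P(x_n)}=k(u,v)\|Fc\|^2 .
\end{equation}
The second emitter obeys the same relation with the same $k$. Since $\Tr F^\dagger F=1$,
\begin{equation}
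A^\dagger A=kF^\dagger F,\quad A'^\dagger A'=kF'^\dagger F',\quad k=\Tr A^\dagger A.
\label{eq:AA}
\end{equation}
These are real polynomial identities in $(X,X')$ and $(Y,Y')$. They therefore hold on $Z\times Z$, where $Z$ is the smallest real algebraic set that contains all pairs $(M_uF,M'_uF')$.

A real algebraic set is a finite disjoint union of analytic submanifolds, each analytically diffeomorphic to an open cube or a point \cite{bochnak1998}. Color $u$ by the cell that contains its pair. The record is not colorable, so some cell holds two points, possibly equal, with $k>0$. Pass an analytic arc in that cell through both. Along it $A(s,t)$ is analytic on an open square and not identically zero, so it does not vanish on a neighborhood of the diagonal. For some $t$ we thus have
\begin{equation}
A(t+h,t-h)=h^lA_l+O(h^{l+1}),\quad A_l\ne0.
\end{equation}
By Eq.~\eqref{eq:AA}, $k=k_0h^{2l}+O(h^{2l+1})$ with $k_0>0$, and $A_l^\dagger A_l=k_0F^\dagger F$. Hence $A_l$ is invertible. The same equation shows that $A'$ starts at the same order, with $A'_l$ invertible. Replacing $h$ by $-h$ gives
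\begin{equation}
A_l^T=\epsilon(-1)^lA_l,\quad A_l'^{\,T}=\epsilon'(-1)^lA'_l .
\end{equation}
If $\epsilon\ne\epsilon'$, one of these invertible matrices is antisymmetric and so has even size. For $r=1$ the first relation is Eq.~\eqref{eq:order}.

\textit{Isotropic covers.} Let a purifying emitter have a colorable record, and let $\Lambda$ be the set of vectors that span pure limit states. Along a subsequence of the $x_n$ in Eq.~\eqref{eq:k} the normalized states converge. Pick $\chi\ne0$ in the support of the limit. The vectors $M_u\chi$ of one color span an isotropic subspace. Each $\psi\in\Lambda$ spans the range of a limit $p$ of operators $M_y/\|M_y\|$, and $pM_z\chi\ne0$ for some $z$. So $\psi$ is a limit of multiples of vectors $M_u\chi$ and lies in one of these subspaces. Conversely, a finite isotropic cover of $\Lambda$ colors $u$ by a subspace that contains $M_u\psi$, for a fixed $\psi\in\Lambda$.

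Finite unions of subspaces are algebraic sets and are closed under intersection, so there is a smallest one that contains $\Lambda$. Write it as $V_1\cup\dots\cup V_q$ with no $V_i$ inside another. The $V_i$ are isotropic. Since $B_m\Lambda\subset\Lambda\cup\{0\}$, they span $\cH$, and minimality lets us choose labels $\delta(i,m)$ with $B_mV_i\subset V_{\delta(i,m)}$. Call a vector of $\Lambda$ private if it lies in only one $V_i$. The private vectors of $V_i$ span it, for otherwise their span could replace $V_i$.

\textit{Eq.~\eqref{eq:flip}.} Put $E_{ij}=V_i/(V_i\cap V_j^\perp)$, with $\perp$ taken for $\beta$, and $E=\bigoplus_{ij}E_{ij}$. Isotropy gives $E_{ii}=0$. The form $\beta$ pairs $E_{ij}$ with $E_{ji}$, which defines a nondegenerate form $\hat\beta$ of symmetry $\epsilon$ on $E$. Let $\hat B_m$ have the block $[\psi]\mapsto[B_m\psi]$ from $E_{ij}$ to $E_{i'j'}$ when
\begin{equation}
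i'=\delta(i,m),\quad j=\delta(j',\tau(m)),
\label{eq:labels}
\end{equation}
and no other blocks. These maps are well defined because $B_{\tau(m)}V_{j'}\subset V_j$. By the symmetry of Eq.~\eqref{eq:labels}, the adjoint of $\hat B_m$ is $\hat B_{\tau(m)}$ up to a phase. Let $D$ act on $E_{ij}$ as $\sgn(i-j)$, so that $D^2=\openone$ and $D^\sharp=-D$, and set
\begin{equation}
C_m=\hat B_mD,\quad\beta'(\psi,\phi)=\hat\beta(D\psi,\phi).
\end{equation}
The form $\beta'$ has symmetry $-\epsilon$, and the $\beta'$-adjoint of $C_m$ is $C_{\tau(m)}$ up to a phase. It remains to extract from $C_m$ a purifying emitter with record $P$.

The initial label $i$ and the final label $j'$ determine all labels along a stretch. Each block of $C_x$ is thus zero or, up to sign, the map induced by $M_x$. Every amplitude $\beta(M_x\psi,\phi)$ with $\psi\in V_i$ and $\phi\in V_{j'}$ appears in one block, so $\|C_x\|\asymp\|M_x\|$. In particular $C_m$ has growth rate one.

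Bring $C_m$ to block triangular form with irreducible diagonal blocks, the factors. A similarity makes the off-diagonal blocks arbitrarily small, so by continuity of the spectral radius some factor has growth rate one. Call such a factor dominant. By Ref.~\cite{evans1978} it is similar to a trace-preserving Kraus family, and the stationary record of any such family obeys $P'(x)\lesssim\|C_x\|^2\lesssim P(x)$. A stationary law that is absolutely continuous with respect to an ergodic one equals it. Hence $P'=P$, and the products in every dominant factor have norm $\asymp\|M_x\|$.

Choose private vectors $\psi\in V_a$ and $\phi\in V_c$ with $\beta(\psi,\phi)\ne0$. Choose stretches $x_n,y_n$ whose normalized operators tend to rank-one limits $p_1,p_2$ with these ranges. Along a subsequence $C_{x_n}/\|M_{x_n}\|\to p_1'$ and $C_{y_n}/\|M_{y_n}\|\to p_2'$. Each block of $p_1'$ into $E_{ij}$ takes values in the image of $\mathbb C\psi\cap V_i$, which is zero unless $i=a$. Likewise $p_2'$ takes values along $[\phi]$ in the spaces $E_{cj}$. Only the components in $E_{ac}$ and $E_{ca}$ are paired, so $p_2'^{\,\sharp}p_1'$ has rank at most one.

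Since $p_2^\sharp p_1\ne0$, the stretches $z_n=x_n\rev{y_n}$ obey $\|M_{z_n}\|\asymp\|M_{x_n}\|\|M_{y_n}\|$ for large $n$. A subsequence of $C_{z_n}/\|M_{z_n}\|$ therefore has a limit of rank at most one. Each dominant factor contributes a nonzero diagonal block to this limit. So there is exactly one dominant factor, and it purifies.

Finally, an irreducible invariant subspace $N\subset E$ is either nondegenerate or isotropic for $\beta'$. In the first case $E=N\oplus N^\perp$, and we keep the summand that contains the dominant factor. In the second case $N$ and $E/N^\perp$ are dual factors with equal growth rates. Neither is dominant, by uniqueness, and we pass to $N^\perp/N$. Both steps preserve the nondegenerate form and the adjoint relation. Repeating them leaves the dominant factor with a form of symmetry $-\epsilon$. The normalization of End Matter~\ref{em:forms} turns it into the required emitter.

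\section{The signature}
\label{em:signature}

\textit{Levels.} Put $\Pi_a=\sum_{s(m)=a}B_m^\dagger B_m$. Since $P(mm')=0$ implies $B_{m'}B_m=0$, the operator $\Pi_a$ is the identity on the range of $B_m$ if $t(m)=a$ and zero on it otherwise. These ranges span $\cH$. So in any emitter that writes the record the $\Pi_a$ project onto orthogonal levels $\cH_a$, and $\rho=\bigoplus_a\rho_a$. By Eq.~\eqref{eq:kernel} the levels are also orthogonal for $\beta$.

Fix a level, and let $W$ be the real span of the $\rho_x$ that end there. By Sylvester's law the kernel block has the signature of $b$ on $W$. As $\rho_x=\sum_m\rho_{mx}$, the span of all states of a given length grows with the length until it stops, at the latest at length $(\dim\cH)^2$. Applying $\Ad_{M_x}$ to the Ces\`aro means of $\cE^n(X)$ shows that every nonzero positive $X\in W$ generates it,
\begin{equation}
W=\operatorname{span}\{\Ad_{M_w}X:w\text{ a loop}\}.
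\label{eq:cyclic}
\end{equation}
The loops span all operators on $\cH_a$. For a purifying emitter some normalized loops tend to a rank-one operator, since suitable stretches can be attached at both ends of a rank-one limit.

\textit{Reduction to a group.} Let $N$ be the null space of $b$ on $W$. The rank of $P(x\,m\,\rev y)=b(\Ad_{B_m}\rho_x,\rho_y)$ is the rank of the map that $\Ad_{B_m}$ induces between the quotients $W/N$ of its two levels. For a nonerasing record every loop thus acts invertibly on $W/N$.

Let $\mathcal S$ consist of all operators $g$ on $\cH_a$ such that $\Ad_g$ and $\Ad_{g^\sharp}$ preserve $W$ and act invertibly on $W/N$. It contains the loops and is closed under products and $\sharp$. It is also closed under the Drazin inverse $g^D$, which inverts $g$ on its nonzero generalized eigenspaces and vanishes on the remaining one. Indeed, $\Ad_{g^D}$ is the Drazin inverse of $\Ad_g$ and so a polynomial in it.

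Take $g\in\mathcal S$ of least rank and put $f=(g^\sharp g)(g^\sharp g)^D$. Then $f=f^2=f^\sharp$ has least rank in $\mathcal S$, and $\Ad_f$ is the identity on $W/N$. On $V=f\cH_a$ the form $\beta$ is nondegenerate. By minimality of the rank, $\Gamma=f\mathcal Sf$ is a group of invertible operators on $V$. It is irreducible and closed under $\sharp$. We replace $W$ by $\Ad_fW$. This keeps the signature, and Eq.~\eqref{eq:cyclic} now holds with $\Gamma$ in place of the loops.

For a loop, $\|M_w\|^2\asymp b(\rho_a,\Ad_{fM_wf}\rho_a)\lesssim\|fM_wf\|^2$. So normalized elements of $\Gamma$ also have a rank-one limit. After multiplication by a fixed element of $\Gamma$ this limit has nonzero trace. Hence some $\gamma\in\Gamma$ has a simple eigenvalue that exceeds all others in modulus.

\textit{Sectors.} We use the algebraic closure of $\Gamma$, a standard tool for random matrix products \cite{benoistquint2016}. Let $L$ be the Zariski closure of the pairs $(g,\bar g)$ in $GL(V)\times GL(\overline V)$, and $L^0$ its identity component. The elements of $\Gamma$ that fall in $L^0$ form a normal subgroup of finite index that is dense in $L^0$. By Clifford's theorem \cite{clifford1937}, $V$ is a direct sum of irreducible $L^0$ modules of equal multiplicity, whose types $\Gamma$ permutes transitively. In particular $L^0$ is reductive. Replace $\gamma$ by a power in $L^0$. Its simple eigenvalue forces multiplicity one. We call the summands $V_i$ sectors.

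Let $W_i\subset V_i\otimes\overline V_i$ be the Cartan component, the irreducible submodule generated by the product of the two highest weight vectors. We claim that
\begin{equation}
W\otimes\mathbb C=\bigoplus_iW_i .
\label{eq:cartan}
\end{equation}
The leading eigenvector $\psi$ of $\gamma$ lies in one sector, say $V_1$. The operator $\psi\psi^\dagger$ is a limit of multiples of $\Ad_{\gamma^nf}\rho_a$ and so belongs to $W$. It spans a simple eigenspace of $\Ad_\gamma$, so it lies in one irreducible submodule of $V_1\otimes\overline V_1$. The product vectors in this submodule form a nonempty invariant projective variety, on which a Borel subgroup has a fixed point \cite{borel1991}. The fixed point is the product of the highest weight vectors, so the submodule is $W_1$. The group $\Gamma$ permutes the $W_i$ transitively, and Eq.~\eqref{eq:cyclic} gives the claim. A fully reached level with invertible loops thus has a single sector, which means that the loops are strongly irreducible.

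\textit{Eq.~\eqref{eq:sign}.} Extend $b$ bilinearly and put $h(X,Y)=b(X^\dagger,Y)$. This Hermitian form has the signature of $b$. On a product operator $X=\psi\phi^\dagger$,
\begin{equation}
h(X,X)=\beta(\phi,\psi)\overline{\beta(\psi,\phi)}=\epsilon|\beta(\psi,\phi)|^2 .
\label{eq:product}
\end{equation}
The $h$-adjoint of a pair $(g_1,\bar g_2)$ is $(g_2^\sharp,\overline{g_1^\sharp})$. This operation preserves $\Gamma$ and therefore $L$ and $L^0$. The complement $V_i^\perp$ is then a sum of sectors with irreducible quotient, so $\beta$ pairs each $V_i$ with exactly one sector $V_j$. If $j\ne i$, reversing the sign of $W_i$ turns $h$ into $-h$ on $W_i\oplus W_j$, and the signature there is zero.

Let $V_i$ be paired with itself. The space $W_i$ contains some $\psi\psi^\dagger\ne0$, and the orbit of $\psi$ spans $V_i$. So $h$ is nonzero on $W_i$, and nondegenerate by irreducibility. Let $L_i$ be the image of $L^0$ in $GL(W_i)$, and let $\sigma$ be the involution that sends an element to the inverse of its $h$-adjoint. In a Lie group with finitely many components, each compact subgroup lies in a maximal one, which meets the identity component in a maximal compact subgroup \cite{hochschild1965}. Applied to $L_i\rtimes\langle\sigma\rangle$, this gives a maximal compact $U\subset L_i$ with $\sigma(U)=U$. As $L_i$ is reductive, $U$ is Zariski dense in it and irreducible on $W_i$.

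Take a $U$-invariant inner product and write $h(X,Y)=(X,JY)$. From $h(uX,\sigma(u)Y)=h(X,Y)$ we get $J\sigma(u)J^{-1}=u$ on $U$. Thus $J^2$ commutes with $U$, and we scale the inner product to make $J^2=\openone$. The signature on $W_i$ is then $\Tr J$. For any unit vector $X\in W_i$, Schur's lemma gives
\begin{equation}
\Tr J=\dim W_i\int_Uh(uX,uX)\,du .
\label{eq:average}
\end{equation}
The operator $J$ normalizes $U$ and hence $L_i$. Every automorphism of a linear algebraic group preserves a Borel subgroup \cite{steinberg1968}. Let $X$ be the highest weight vector for a Borel subgroup that $J$ preserves. It is an eigenvector of $J$, so $h(X,X)=\pm1$. It is also a product vector, and so is every $uX$. By Eq.~\eqref{eq:product} the integrand times $\epsilon$ is nonnegative, and it is positive at the identity. Hence $\epsilon\Tr J>0$.

Every block therefore has $\epsilon(n_+-n_-)\ge0$, with equality exactly when all its sectors are isotropic. Suppose that the total signature is zero, and fix $\psi\in\Lambda$. By Eq.~\eqref{eq:cartan}, for each $u$ with $M_u\psi\ne0$ the vector $fM_u\psi$ lies in a single sector of its level. Since $f$ does not change $b$, the level and the sector color the record, with one more color for $M_u\psi=0$. Conversely, a colorable record is written with both signs by Eq.~\eqref{eq:flip}. The inequality applies to both emitters, so the signature is zero.

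\textit{Losses.} Reference~\cite{kam2026} notes that symmetric losses preserve the signature, and we check this at partial reach. At efficiency $\eta$ the map $R=\eta[1-(1-\eta)\cE]^{-1}$ acts between detected jumps. The kernel becomes the Gram matrix of $b(X,RY)$ on the span generated from $\rho$ by the maps $\Ad_{B_m}R$. This span is invariant under their sum $\cE R$, hence under $R=\eta+(1-\eta)\cE R$, its inverse and each $\Ad_{B_m}$. It thus equals the lossless span. The map $R$ is self-adjoint for $b$, invertible and continuous in $\eta\in(0,1]$. So the rank of the form is constant, and with it the signature.

\section{Symmetry classes}
\label{em:groups}

\textit{Highest weights.} Let $V$ and $V'$ be the chosen level of the two regular emitters. Let $L$ now be the Zariski closure of the group generated by the loops, with arbitrary phases, acting jointly on $V$, $\overline V$, $V'$ and $\overline{V'}$. The semisimple part $\mathfrak s$ of its Lie algebra acts irreducibly on each of these spaces. Complex conjugation, which exchanges barred and unbarred spaces, is an antilinear involution of $\mathfrak s$. It sends an irreducible module of highest weight $\mu$ to one of highest weight $\mu^c$. Conjugation, duality and twisting by automorphisms all permute the Dynkin labels of highest weights.

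Let $V$ and $V'$ have highest weights $\lambda$ and $\lambda'$. The derivation of Eq.~\eqref{eq:cartan} does not use $\beta$, and it applies directly to the group generated by invertible loops. So $W\otimes\mathbb C$ and $W'\otimes\mathbb C$ are irreducible, with highest weights $\lambda+\lambda^c$ and $\lambda'+\lambda'^c$. As representations of the loops they share the nonzero matrix coefficient $P(w)$, so they are isomorphic and $\lambda+\lambda^c=\lambda'+\lambda'^c$.

Let $\mu$ be the labelwise minimum of $\lambda$ and $\lambda'$, and write $\lambda=\mu+\xi$ and $\lambda'=\mu+\xi'$. Then $\xi-\xi'=\xi'^c-\xi^c$, and on each side the two terms have disjoint supports. Hence
\begin{equation}
\lambda=\mu+\xi,\quad\lambda'=\mu+\xi^c .
\label{eq:weights}
\end{equation}

\textit{Eq.~\eqref{eq:squares}.} Identify the dual $V^*$ antilinearly with $V$ through the inner product $\langle\psi|\rho^{-1/2}|\phi\rangle$. For this inner product $\tilde B_m$ is the adjoint of $B_m$. Let $R_g$ act on $V\oplus V^*$ as $U_g$ on both copies, followed by their exchange if $g$ reverses time. Each $R_g$ is linear and preserves the symmetric pairing of $V$ with $V^*$. By Eq.~\eqref{eq:covariance} it conjugates a loop into a loop, or into the inverse of a loop, up to a phase. The image loop is the same for both emitters. Together with their conjugates and primed counterparts, the $R_g$ thus define an action $\alpha_g$ of $G$ on $\mathfrak s$ that commutes with conjugation.

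Call a highest weight invariant if its module $E$ admits linear maps $R_g$ on $E\oplus E^*$ that implement $\alpha_g$, preserve the pairing, and preserve or exchange the summands as above. This holds exactly when the weight is fixed by each twist $\alpha_g$, combined with duality for reversing $g$. These operations permute the Dynkin labels. Since $\lambda$ and $\lambda'$ are invariant, so are $\mu$, $\xi$ and $\xi^c$.

By Schur's lemma each $R_g$ is unique up to a scalar on $E$, and $R_gR_hR_{gh}^{-1}$ is a scalar on $E$. The phases of these scalars form a cocycle whose class $\Omega$ depends only on the weight. By construction $\Omega(\lambda)=[\omega]$ and $\Omega(\lambda')=[\omega']$. Tensor products of the maps $R_g$ respect Cartan components, so $\Omega$ turns sums of weights into products of classes. Complex conjugation of the maps gives $\Omega(\xi^c)=\Omega(\xi)^{-1}$. Equation~\eqref{eq:weights} now gives $[\omega]=[\omega']\,\Omega(\xi)^2$.

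\textit{Optimality.} Every class is carried by unitary and antiunitary operators $U_g$ on a finite-dimensional space, for example by the twisted regular representation. Choose positive definite $A_j$ whose squares sum to $\openone$ and span the Hermitian operators, with the largest eigenvalue of $A_1$ simple. Set
\begin{equation}
B_{(h,j)}=U_hA_jU_h^{-1}/\sqrt{|G|}.
\end{equation}
These operators are Hermitian and irreducible, $\rho$ is uniform and $\tilde B_m=B_m$. Equation~\eqref{eq:covariance} holds with $g(h,j)=(gh,j)$. The emitter purifies, has invertible jumps and is fully reached after one step.

Given $[\omega]=[\omega'][\nu]^2$, take two such emitters $B$ and $B'$ with classes $[\omega'][\nu]$ and $[\nu]$. The products $B_m\otimes B'_{m'}$ and $B_m\otimes\overline{B'_{m'}}$ are again of this form and write the same record. Their classes are $[\omega]$ and $[\omega']$.

\section{Classical models}
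\label{em:classical}

\textit{Eq.~\eqref{eq:memory}.} We count supports, as in Hardy's proof that a qubit needs infinitely many hidden states \cite{hardy2004}. Let $x_n$ converge to a dark limit state as in End Matter~\ref{em:forms}. For $\epsilon=-1$ and odd $r$ the matrix $A(X,X)$ is antisymmetric of odd size and so singular. Equation~\eqref{eq:AA} then gives $k(u,u)=0$ for every $u$.

Suppose that a classical model has finitely many states $i$, with stationary weights $\pi_i>0$. Along a diagonal subsequence the limits
\begin{align}
a_i(u)&=\lim_n\Pr(x_nu,\text{ then state }i)/P(x_n),\\
c_i(v)&=\lim_n\Pr(\rev{x_nv}\mid\text{state }i)/P(x_n)
\end{align}
exist for all $u$ and $v$, since the terms are bounded by $1$ and by $1/\pi_i$. The Markov property gives $k(u,v)=\sum_ia_i(u)c_i(v)$. Color $u$ by the set of $i$ with $a_i(u)>0$. Since $k(v,v)=0$, the vector $c(v)$ vanishes on the color of $v$. So $k(u,v)=0$ whenever the colors agree, and the record is colorable.

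\textit{Doublets.} An isotropic subspace meets a Kramers doublet in at most a line. For a purifying emitter with doublet levels, a finite classical model therefore implies finitely many pure limit states. Conversely, if these states are finite in number, the quantum trajectory is a finite Markov chain on them. Any stationary distribution of this chain averages to $\rho$, so the chain writes the record.

\textit{The other sign.} Take an irreducible family of $d\times d$ matrices $C_m$ with positive entries, growth rate one and $C_{\tau(m)}=C_m^T$. With $\beta(\psi,\phi)=\psi^T\phi$ it defines an emitter with $\Theta^2=1$. The Perron vector $\psi$ of any $C_m$ is a pure limit state with $\beta(\psi,\psi)>0$, so the emitter purifies and the record is not colorable. Yet $P(x)=v^T(C_x\otimes C_x)v$, where $v$ is the positive unit Perron vector of the symmetric matrix $\sum_mC_m\otimes C_m$. Rescaling the basis by the entries of $v$ turns the matrices $C_m\otimes C_m$ into a classical model with $d^2$ states.

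\end{document}
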